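\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Parisi Formula\\[4pt] for the Multi-Scale Spin-Glass Model}\\
\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Contucci and Mingione showed that the limiting pressure of the multi-scale Sherrington--Kirkpatrick model is the infimum of a Parisi functional. We give a short proof in which both bounds come from one sum rule. For the upper bound the trial overlaps are constant, as in Guerra's interpolation. For the lower bound they follow the mean overlaps of the system, and the remainder is controlled by an integration by parts and by the variance bound for a linear function under a log-concave measure. The proof needs no cavity computation, ultrametricity, synchronisation or stochastic calculus, and it gives an error of order $N^{-1/6}$.
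\end{abstract}

\section{The Multiscale SK model}

The couplings of a disordered system may be frozen, as in the quenched state, or may thermalise with the spins, as in the annealed one. The pressure $\zeta^{-1}\log\E Z^{\zeta}$, with $0<\zeta<1$, lies between these two cases, and Talagrand studied it for mean-field spin glasses in \cite{talLD}. Contucci and Mingione \cite{CM} considered a Sherrington--Kirkpatrick (SK) model whose couplings have $r$ independent components, each averaged with its own exponent. The exponents can be read as the temperatures of several thermal baths \cite{CKM}.

The main theorem of \cite{CM} extends the Parisi formula \cite{guerra,talP} to this model. Its upper bound is an interpolation in the style of Guerra \cite{guerra}. Its lower bound combines the Aizenman--Sims--Starr scheme \cite{ASS}, a perturbation that enforces the Ghirlanda--Guerra identities \cite{GG}, and Panchenko's synchronisation \cite{panmulti}, which rests on his ultrametricity theorem \cite{panultra}.

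A different way to control overlaps appeared in 2026. Once the spin configuration is fixed, the tilted law of the Gaussian disorder is log-concave, and gauge symmetry removes the conditioning. Aronow and Lopatto \cite{AL} use this to prove the case $r=1$, with exponent at most $1/2$, up to an error $O(N^{-1/2})$. Theirs is the closest work to the present one. Ho \cite{Ho}, Boursier and Mourrat \cite{BoM}, and Chen, Ho and Issa \cite{CHI} apply the same conditioning to non-convex models; its history is reviewed in \cite{EK}. In \cite{AL,Ho,BoM} the auxiliary field is a path in continuous time, and the Brascamp--Lieb inequality is used in its Hessian-weighted form. The proof in \cite{AL} applies it to averages of a nonlinear observable over quantile intervals, and also needs first- and second-order optimality conditions for a minimising measure.

The log-concavity and gauge argument is therefore not ours. Neither are the comparison between Hessian and covariance in Lemma \ref{rec} and the use of the martingale property to compare nearby levels, both of which are in \cite{AL}. Our contribution consists of two simplifications.
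\begin{itemize}
\item We keep finitely many levels and use log-concavity only to bound the variance of a \emph{linear} function. Integrating by parts in a direction seen by a single level then bounds the variance of the overlap at that level by the increment of its mean (Proposition \ref{conc}). These increments telescope.
\item We do not optimise over trial parameters. We let them solve an ordinary differential equation, so that only those variances remain to be estimated. This borrows the adaptive interpolation of Barbier and Macris \cite{BaM}, and the equation is that of the characteristics in Mourrat's Hamilton--Jacobi picture \cite{Mou}.
\end{itemize}
Beyond calculus, the proof uses only Peano's existence theorem and the classical inequality \eqref{BL}. The rules for differentiating the recursion are proved in a short appendix.

We now define the model. Fix an integer $r\geq1$ and a pair $\beta=(\zeta,\gamma)$ of sequences
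\[
0=\zeta_{-1}<\zeta_0<\dots<\zeta_r=1,\qquad 0=\gamma_0<\gamma_1<\dots<\gamma_r<\infty .
\]
Let $G_1,\dots,G_r$ be independent $N\times N$ matrices with i.i.d.\ standard Gaussian entries. For $\sigma\in\Sigma_N=\{-1,1\}^N$ put
\begin{equation}\label{ham}
H_N(\sigma)=\sum_{l=1}^r\sqrt{\frac{\gamma_l^2-\gamma_{l-1}^2}{N}}\;\sigma\cdot G_l\sigma .
\end{equation}
Writing $\E_{l-1}$ for the average over $G_l$, set
\begin{equation}\label{model}
Z_{r,N}=\sum_{\sigma\in\Sigma_N}e^{H_N(\sigma)},\qquad
Z_{l-1,N}^{\zeta_{l-1}}=\E_{l-1}Z_{l,N}^{\zeta_{l-1}}\quad(1\leq l\leq r).
\end{equation}
The \emph{pressure density} is $p_N(\beta)=N^{-1}\log Z_{0,N}$. An equivalent definition by Ruelle cascades, also given in \cite{CM}, is recalled in the appendix.

\section{Main result}

Let $k\geq r$ and consider a sequence of exponents that refines $\zeta$:
\begin{equation}\label{xi}
0=\xi_{-1}<\xi_0<\dots<\xi_k=1,\qquad \zeta\subseteq\xi .
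\end{equation}
For $0\leq j\leq k$ set
\begin{equation}\label{tg}
w_j=\xi_j-\xi_{j-1},\qquad \tg_j=\gamma_l\ \text{ when }\ \zeta_{l-1}<\xi_j\leq\zeta_l .
\end{equation}
The sequence $\tg$ increases weakly from $\tg_0=0$ to $\tg_k=\gamma_r$. The trial overlaps range over the convex set
\[
\cQ=\{q=(q_0,\dots,q_k):\ 0=q_0\leq q_1\leq\dots\leq q_k=1\}.
\]

\begin{definition}
The trial space $X_\beta$ consists of the triples $x=(\xi,\tg,q)$ with $k\geq r$ arbitrary, $\xi$ as in \eqref{xi}, $\tg$ as in \eqref{tg}, and $q\in\cQ$.
\end{definition}

For $q\in\cQ$ and $1\leq j\leq k$ let
\[
\Delta_j(q)=\tg_j^2q_j-\tg_{j-1}^2q_{j-1}\in[0,\gamma_r^2].
\]
Take independent standard Gaussian variables $J_1,\dots,J_k$ and define
\[
Z_k=2\cosh\Big(\sum_{j=1}^k\sqrt{2\Delta_j(q)}\,J_j\Big),\qquad
Z_{j-1}^{\xi_{j-1}}=\E_{j-1}Z_j^{\xi_{j-1}}\quad(1\leq j\leq k),
\]
where $\E_{j-1}$ averages $J_j$. The Parisi functional of the model is
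\begin{align}
\cP_\beta(x)&=\log Z_0-\frac12\sum_{j=0}^{k-1}\xi_j\Big((\tg_{j+1}q_{j+1})^2-(\tg_jq_j)^2\Big)\notag\\
&=\log Z_0-\frac{\gamma_r^2}{2}+\frac12\sum_{j=1}^k w_j\tg_j^2q_j^2 ,\label{parisi}
\end{align}
where the second line follows by summation by parts.

\begin{theorem}\label{main}
For every $\beta$ and every $N\geq1$,
\[
0\;\leq\;\inf_{x\in X_\beta}\cP_\beta(x)-p_N(\beta)\;\leq\; r\,(8\gamma_r^2+2)\,N^{-1/6}.
\]
In particular the thermodynamic limit exists and
\[
\lim_{N\to\infty}p_N(\beta)=\inf_{x\in X_\beta}\cP_\beta(x).
\]
\end{theorem}

The last statement is Theorem 2.1 of \cite{CM}. The error bound is a by-product and has not been optimised. In the case covered by \cite{AL}, their bound is sharper.

\section{Upper bound, Guerra's interpolation along a path}

Fix $N$ and a sequence $\xi$ as in \eqref{xi}, and put $d_j=\tg_j^2-\tg_{j-1}^2$. Let $g_j=(G_j,\eta_j)$, $1\leq j\leq k$, be independent standard Gaussian vectors in $\R^{N\times N}\times\R^N$, and write $g=(g_1,\dots,g_k)$. For $t\in[0,1]$ and $b\in[0,\infty)^k$ the interpolating Hamiltonian is
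\[
H(\sigma)=\sum_{j=1}^k\Big(\sqrt{t\,d_j/N}\;\sigma\cdot G_j\sigma+\sqrt{2b_j}\;\eta_j\cdot\sigma\Big).
\]
With $\E_{j-1}$ now denoting the average over $g_j$, define
\begin{equation}\label{F}
F_k=\log\sum_\sigma e^{H(\sigma)},\qquad
F_{j-1}=\frac1{\xi_{j-1}}\log\E_{j-1}e^{\xi_{j-1}F_j},\qquad
\varphi(t,b)=\frac{F_0}{N}.
\end{equation}
Thus $F_j$ is a function of $g_1,\dots,g_j$. We have
\begin{equation}\label{ends}
\varphi(1,0)=p_N(\beta),\qquad \varphi(0,\Delta(q))=\log Z_0 .
\end{equation}
For the first identity, note that $d_j=\gamma_l^2-\gamma_{l-1}^2$ if $\xi_{j-1}=\zeta_{l-1}$ for some $l$, and $d_j=0$ otherwise. When $b=0$, a level with $d_j=0$ has $F_{j-1}=F_j$, and the other levels reproduce \eqref{model}. The second identity holds because at $t=0$ the recursion factorises over the $N$ sites.

The recursion defines a probability measure on pairs $(g,\sigma)$. Draw $g_1,\dots,g_k$ in turn, giving $g_j$ the density $e^{\xi_{j-1}(F_j-F_{j-1})}$ with respect to its Gaussian law. Then draw $\sigma$ with probability $e^{H(\sigma)-F_k}$. Multiplying these factors, we see that the joint density is proportional to
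\begin{equation}\label{dens}
\exp\Big(-\frac{|g|^2}{2}+H(\sigma)-\sum_{l=0}^k w_lF_l\Big).
\end{equation}
The symbols $\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to this measure. A subscript $j$ means conditioning on $g_1,\dots,g_j$.

We use two rules of calculus. The first is Lemma \ref{rec} of the appendix: if $\partial$ is the derivative along a fixed direction in the variables $g_1,\dots,g_j$, then
\begin{equation}\label{diff}
\partial F_j=\langle\partial H\rangle_j,\qquad \partial^2F_j\geq\xi_j\Var_j(\partial H).
\end{equation}
In particular every $F_j$ is convex in $g$. The second is integration by parts against \eqref{dens}, for each value of $\sigma$ separately. Let $v=v(\sigma)$ be a vector in the space of $g$, and let $\partial_v=v\cdot\nabla_g$. If $f(g,\sigma)$ is bounded and $C^1$ in $g$ with bounded gradient, then
\begin{equation}\label{ibp}
\langle\partial_vf\rangle=\Big\langle f\,\Big(v\cdot g-\partial_vH(\sigma)+\sum_{l=0}^kw_l\,\partial_vF_l\Big)\Big\rangle .
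\end{equation}

Next we introduce the overlap at level $j$. Given $(g,\sigma)$, draw a second configuration $\sigma'$ from the conditional law of the spins given $g_1,\dots,g_j$, and include it in the average $\langle\cdot\rangle$. Put
\[
R_j=\frac{\sigma\cdot\sigma'}{N},\qquad m_j=\langle\sigma\rangle_j,\qquad
\rho_j=\langle R_j\rangle=\frac{\langle|m_j|^2\rangle}{N}.
\]
Since $(m_j)$ is a martingale,
\begin{equation}\label{mart}
\rho_j-\rho_{j-1}=\frac{\langle|m_j-m_{j-1}|^2\rangle}{N},\qquad\text{so}\qquad 0\leq\rho_0\leq\dots\leq\rho_k\leq1 .
\end{equation}

Apply \eqref{ibp} with $f=1$ and with $v$ equal to $\sigma$ in the slot of $\eta_j$ and to zero elsewhere. Here $\partial_vH(\sigma)=N\sqrt{2b_j}$. By \eqref{diff}, $\partial_vF_l=\sqrt{2b_j}\,\sigma\cdot m_l$ for $l\geq j$, while $\partial_vF_l=0$ for $l<j$. This gives the first of the following identities. The second is obtained in the same way, with $\sigma\sigma^{T}$ in the slot of $G_j$:
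\begin{align*}
\langle\eta_j\cdot\sigma\rangle&=N\sqrt{2b_j}\,\Big(1-\sum_{l\geq j}w_l\langle R_l\rangle\Big),\\
\langle\sigma\cdot G_j\sigma\rangle&=N^2\sqrt{t\,d_j/N}\,\Big(1-\sum_{l\geq j}w_l\langle R_l^2\rangle\Big).
\end{align*}
By Lemma \ref{rec}, $N\partial_{b_j}\varphi=\langle\partial_{b_j}H\rangle$ and $N\partial_t\varphi=\langle\partial_tH\rangle$ when the parameter in question is positive. Using $d_1+\dots+d_l=\tg_l^2$, we obtain
\begin{equation}\label{der}
\partial_{b_j}\varphi=1-\sum_{l\geq j}w_l\langle R_l\rangle\in[0,1],\qquad
\partial_t\varphi=\frac{\gamma_r^2}{2}-\frac12\sum_{l=1}^kw_l\tg_l^2\langle R_l^2\rangle .
\end{equation}

\begin{prop}[Sum rule]\label{sum}
Let $\eps>0$, let $q:[0,1]\to\cQ$ be continuous, and put
\begin{equation}\label{path}
\bar q=\int_0^1q(s)\,ds\in\cQ,\qquad b_j(t)=\eps+\int_t^1\Delta_j(q(s))\,ds .
\end{equation}
Then there is $\theta\in[-k\eps,k\eps]$ such that
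\[
p_N(\beta)=\cP_\beta(\xi,\tg,\bar q)+\frac12\sum_{j=1}^kw_j\tg_j^2\int_0^1\Big[(q_j(t)-\bar q_j)^2-\big\langle(R_j-q_j(t))^2\big\rangle\Big]dt+\theta,
\]
where the average is taken at the parameters $(t,b(t))$.
\end{prop}

\begin{proof}
We have $\dot b_j=-\Delta_j(q)$ and $\Delta_1(q)+\dots+\Delta_l(q)=\tg_l^2q_l$. Hence, for $0<t<1$, \eqref{der} gives
\begin{align*}
\frac{d}{dt}\varphi(t,b(t))
&=\frac{\gamma_r^2}{2}-\frac12\sum_{l=1}^kw_l\tg_l^2\langle R_l^2\rangle-\gamma_r^2+\sum_{l=1}^kw_l\tg_l^2q_l\langle R_l\rangle\\
&=-\frac{\gamma_r^2}{2}+\frac12\sum_{l=1}^kw_l\tg_l^2\Big[q_l^2-\big\langle(R_l-q_l)^2\big\rangle\Big].
\end{align*}
At the endpoints, $b_j(1)=\eps$ and $b_j(0)=\eps+\Delta_j(\bar q)$. Since $0\leq\partial_{b_j}\varphi\leq1$, it follows from \eqref{ends} that both $\varphi(1,b(1))-p_N(\beta)$ and $\varphi(0,b(0))-\log Z_0$ lie in $[0,k\eps]$, where $Z_0$ is computed at $\bar q$. Now integrate over $t$, write $\int_0^1q_l^2\,dt=\bar q_l^{\,2}+\int_0^1(q_l-\bar q_l)^2dt$, and compare with \eqref{parisi}.
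\end{proof}

For a constant path the term in square brackets in Proposition \ref{sum} is nonpositive. Letting $\eps\to0$, we recover the upper bound of \cite{CM}:
\begin{equation}\label{upper}
p_N(\beta)\leq\cP_\beta(x)\qquad\text{for every }x\in X_\beta .
\end{equation}

\section{Multi-scale concentration of the overlap}

We need the following special case of the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}. If $U$ is a convex $C^2$ function on $\R^d$ and the random vector $Y$ has density proportional to $e^{-|y|^2/2-U(y)}$, then
\begin{equation}\label{BL}
\Var(v\cdot Y)\leq|v|^2\qquad\text{for every }v\in\R^d .
\end{equation}

\begin{prop}\label{conc}
Suppose that $b_1,\dots,b_k\geq\eps>0$, and let $\delta=(N\eps)^{-1/2}$. For every $t\in[0,1]$ and $1\leq j\leq k-1$,
\[
w_j\Var(R_j)\leq2w_j(\rho_j-\rho_{j-1})+5\delta .
\]
\end{prop}

\begin{proof}
Put $u_l=\sigma\cdot m_l/N\in[-1,1]$, and let $C_j$ be the covariance matrix of $\sigma$ given $g_1,\dots,g_j$. Conditionally on $(g,\sigma)$, the overlap $R_j$ has mean $u_j$ and variance $\sigma\cdot C_j\sigma/N^2$. Thus
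\begin{equation}\label{split}
\Var(R_j)=\Var(u_j)+\frac{\langle\sigma\cdot C_j\sigma\rangle}{N^2}.
\end{equation}
To bound both terms we move some of the field from level $j+1$ to level $j$. Let $v=v(\sigma)$ have the components
\[
\frac{\sigma}{N\sqrt{2b_j}}\ \text{ in the slot of }\eta_j,\qquad
-\frac{\sigma}{N\sqrt{2b_{j+1}}}\ \text{ in the slot of }\eta_{j+1},
\]
and zero elsewhere. Then $|v|^2\leq\delta^2$. Set $L=v\cdot g$.

\medskip\noindent
\emph{Step 1: $\Var(L)\leq\delta^2$.}
For fixed $\sigma$, the Hamiltonian is linear in $g$ and each $F_l$ is convex in $g$. By \eqref{dens} and \eqref{BL}, the variance of $L$ given $\sigma$ is at most $\delta^2$. For $\tau\in\Sigma_N$, consider the gauge transformation
\[
\sigma_i\mapsto\tau_i\sigma_i,\qquad
(\eta_l)_i\mapsto\tau_i(\eta_l)_i,\qquad
(G_l)_{ii'}\mapsto\tau_i\tau_{i'}(G_l)_{ii'}\qquad(1\leq l\leq k).
\]
It preserves $H(\sigma)$, $F_k$ and the Gaussian law of each level. Hence it preserves every $F_l$ and the measure \eqref{dens}. It also preserves $L$. The law of $L$ given $\sigma$ therefore does not depend on $\sigma$, and the claim follows.

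\medskip\noindent
\emph{Step 2: an approximate identity.}
The direction $v$ leaves $\sqrt{2b_j}\,\eta_j+\sqrt{2b_{j+1}}\,\eta_{j+1}$ unchanged. So $\partial_vH$ vanishes on every configuration, and $\partial_vF_l=0$ for $l>j$ by \eqref{diff}. For $l<j$ the function $F_l$ depends on neither $\eta_j$ nor $\eta_{j+1}$, so again $\partial_vF_l=0$. Finally, $F_j$ does not depend on $\eta_{j+1}$, and \eqref{diff} applied to the $\eta_j$-component of $v$ gives
\begin{equation}\label{uj}
\partial_vF_j=u_j,\qquad
\partial_vu_j=\partial_v^2F_j\geq\xi_j\,\frac{\sigma\cdot C_j\sigma}{N^2}.
\end{equation}
Formula \eqref{ibp} thus reads $\langle\partial_vf\rangle=\langle f\,(L+w_ju_j)\rangle$. The choice $f=1$ shows that $L+w_ju_j$ is centred, so
\[
\langle\partial_vf\rangle=\Cov(f,L)+w_j\Cov(f,u_j).
\]
By Step 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\big|\langle\partial_vf\rangle-w_j\Cov(f,u_j)\big|\leq\delta\qquad\text{if }|f|\leq1 .
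\end{equation}

\medskip\noindent
\emph{Step 3: two test functions.}
First take $f=u_{j-1}$. Since $\partial_vu_{j-1}=0$, we get $w_j\Cov(u_{j-1},u_j)\leq\delta$. Moreover $(u_j-u_{j-1})^2\leq|m_j-m_{j-1}|^2/N$, so that $\Var(u_j-u_{j-1})\leq\rho_j-\rho_{j-1}$ by \eqref{mart}. Therefore
\begin{align}
w_j\Var(u_j)&\leq w_j\Var(u_j-u_{j-1})+2w_j\Cov(u_{j-1},u_j)\notag\\
&\leq w_j(\rho_j-\rho_{j-1})+2\delta .\label{one}
\end{align}
Next take $f=u_j$. From $w_j\leq\xi_j$, \eqref{uj} and \eqref{key},
\begin{equation}\label{two}
w_j\,\frac{\langle\sigma\cdot C_j\sigma\rangle}{N^2}\leq\langle\partial_vu_j\rangle\leq w_j\Var(u_j)+\delta .
\end{equation}
Inserting \eqref{two} and then \eqref{one} into \eqref{split} proves the proposition.
\end{proof}

Like the Ghirlanda--Guerra identities \cite{GG}, estimate \eqref{key} comes from the concentration of an energy term followed by integration by parts. It holds at every value of the parameters with $b_1,\dots,b_k\geq\eps$, without any averaging over them. We may therefore use it along a path that depends on the system.

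\section{Lower bound}

Let $n\geq1$ and $\eps>0$. Take $\xi_0=\zeta_0$, and obtain the other exponents by cutting each interval $[\zeta_{l-1},\zeta_l]$, $1\leq l\leq r$, into $n$ equal parts. Then \eqref{xi} holds, $k=rn$, and $w_j\leq1/n$ for $j\geq1$.

By \eqref{mart}, the continuous function
\[
\hat q(t,b)=\big(0,\rho_1(t,b),\dots,\rho_{k-1}(t,b),1\big)
\]
takes its values in $\cQ$. Extend it to all $b\in\R^k$ by replacing each $b_j$ with its positive part, and consider the equation
\[
\dot b_j(t)=-\Delta_j\big(\hat q(t,b(t))\big),\qquad b_j(1)=\eps\qquad(1\leq j\leq k).
\]
The right-hand side is bounded and continuous, so Peano's theorem gives a solution on all of $[0,1]$. Since $\Delta_j\geq0$ on $\cQ$, this solution satisfies $b_j(t)\geq\eps$. The path $q(t)=\hat q(t,b(t))$ is continuous, and it is related to $b(t)$ by \eqref{path}.

Along this path $\langle(R_j-q_j)^2\rangle=\Var(R_j)$ for $1\leq j\leq k-1$, while $\langle(R_k-q_k)^2\rangle\leq4$. By Proposition \ref{conc}, for every $t$,
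\[
\sum_{j=1}^kw_j\big\langle(R_j-q_j)^2\big\rangle
\leq\frac2n\sum_{j=1}^{k-1}(\rho_j-\rho_{j-1})+5k\delta+\frac4n
\leq\frac6n+\frac{5rn}{\sqrt{N\eps}} .
\]
We insert this into Proposition \ref{sum} and drop the nonnegative terms $(q_j-\bar q_j)^2$. Since $(\xi,\tg,\bar q)\in X_\beta$, we obtain
\[
p_N(\beta)\geq\inf_{x\in X_\beta}\cP_\beta(x)-\frac{\gamma_r^2}{2}\Big(\frac6n+\frac{5rn}{\sqrt{N\eps}}\Big)-rn\eps .
\]
Choose $\eps=N^{-1/3}$ and $n=\lceil N^{1/6}\rceil\leq2N^{1/6}$. The error is then at most
\[
(3\gamma_r^2+5r\gamma_r^2+2r)\,N^{-1/6}\leq r\,(8\gamma_r^2+2)\,N^{-1/6}.
\]
Together with \eqref{upper}, this proves Theorem \ref{main}. \qed

\medskip
The constraint $\zeta\subseteq\xi$, which \cite{CM} derives from synchronisation, needs no separate argument here, because the exponents are chosen at the start and never move. The gauge step uses the absence of a deterministic external field, which is a feature of the model of \cite{CM}.

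\section*{Appendix}

We collect the standard properties of the recursion \eqref{F}. For fixed $N$, the function $F_k$ is smooth in $g$, with first and second derivatives bounded locally uniformly in $(t,b)$. Its derivatives in $t$ and $b_l$, where these parameters are positive, grow at most linearly in $g$. The formulas in the proof below show that each $F_j$ inherits these properties. All exponential weights are thus bounded by $e^{C(1+|g|)}$, locally uniformly in $(t,b)$. This justifies differentiation under the Gaussian integrals and the integration by parts \eqref{ibp}. It also shows that $\varphi$, $\langle R_j\rangle$ and $\langle R_j^2\rangle$ are continuous on $[0,1]\times[0,\infty)^k$.

\begin{lemma}\label{rec}
Let $0\leq j\leq k$, and let $\partial$ be the derivative along a fixed direction in the variables $g_1,\dots,g_j$. Then
\[
\partial F_j=\langle\partial H\rangle_j,\qquad \partial^2F_j\geq\xi_j\Var_j(\partial H).
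\]
The first identity also holds for $\partial=\partial_t$ when $t>0$, and for $\partial=\partial_{b_l}$ when $b_l>0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{F} gives $\partial F_k=\langle\partial H\rangle_k$ and, for $j\leq l<k$,
\[
\partial F_l=\E_l\big[e^{\xi_l(F_{l+1}-F_l)}\,\partial F_{l+1}\big]=\langle\partial F_{l+1}\rangle_l .
\]
The first identity follows in all cases. For a direction in $g$ we have $\partial^2H=0$, so $\partial^2F_k=\Var_k(\partial H)$. This is the required inequality at level $k$, since $\xi_k=1$. Suppose it holds at level $l+1$. Differentiating once more and using $\xi_{l+1}\geq\xi_l$,
\begin{align*}
\partial^2F_l&=\langle\partial^2F_{l+1}\rangle_l+\xi_l\Var_l(\partial F_{l+1})\\
&\geq\xi_l\Big(\big\langle\Var_{l+1}(\partial H)\big\rangle_l+\Var_l\big(\langle\partial H\rangle_{l+1}\big)\Big)
=\xi_l\Var_l(\partial H),
\end{align*}
by the law of total variance.
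\end{proof}

Finally we recall the cascade form of the pressure. Let $(\nu_\alpha)_{\alpha\in\N^r}$ be the weights of the Ruelle probability cascade with parameters $\zeta_0<\dots<\zeta_{r-1}$. Attach an independent copy of $G_l$ to each vertex of depth $l$ of the underlying tree. Let $H_N(\sigma,\alpha)$ be the Hamiltonian \eqref{ham} built from the matrices on the path from the root to $\alpha$. By \cite[Theorem 2.9]{panbook},
\[
\log Z_{0,N}=\E\log\sum_{\alpha\in\N^r}\sum_{\sigma\in\Sigma_N}\nu_\alpha\,e^{H_N(\sigma,\alpha)} .
\]
This identity only shows that the two definitions in \cite{CM} agree. It is not used in the proof above.

\end{document}
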